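\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newenvironment{proofclaim}{\noindent\emph{Proof.}\ }{\hfill$\Diamond$\medskip}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\ph}{\varphi}
\newcommand{\cor}[1]{\langle #1\rangle}
\newcommand{\ov}[1]{\overline{#1}}

\title{Counting essentially 4-connected maps on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A map is essentially 4-connected when its universal cover is simple and 4-connected. Bonichon and L\'ev\^eque counted these maps when the surface is the torus and all faces are triangles. We remove both restrictions. For every surface of non-positive Euler characteristic, orientable or not, we prove that the generating function of rooted essentially 4-connected maps, counted by faces and edges, is algebraic. Moreover, the generating functions of all these surfaces are rational in a single algebraic series. An inclusion--exclusion on the 3-separators reduces the problem to counting gluings of nine types of polygons. We then show that the equations for these gluings have no infinitesimal deformation, and that this forces their solution to be algebraic.
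\end{abstract}

\section{Introduction}

In this paper a \emph{surface} is compact, connected and without boundary, and it may be orientable or not. A \emph{map} on a surface $S$ is a finite graph embedded in $S$ in such a way that every face is an open disk. Loops and multiple edges are allowed, and homeomorphic maps are identified. A map is \emph{rooted} by choosing a half-edge and one of its two sides. For orientable surfaces this amounts to the usual rooting of an oriented map at a half-edge. A map $G$ with $m$ edges has $4m/|\Aut G|$ different rootings. If it has $n$ vertices and $f$ faces, then $n-m+f$ is the Euler characteristic $\chi(S)$.

Our subject is the surfaces with $\chi(S)\le 0$, that is, all surfaces but the sphere and the projective plane. Their universal cover is the plane, where a map $G$ lifts to an infinite plane graph $G^\infty$. The map $G$ is \emph{essentially $k$-connected} if $G^\infty$ is simple and $k$-connected. We study the series
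\[
R_S(t,z)=\sum_G t^{f(G)}z^{m(G)},
\]
where $G$ ranges over the rooted essentially 4-connected maps on $S$. There is no condition on the face degrees.

Counting maps under a connectivity constraint goes back to Tutte, who treated 2-connected and 3-connected planar maps~\cite{Tut63}. Mullin and Schellenberg~\cite{MS68} refined the 3-connected case to two variables. For higher connectivity, the classical results concern planar triangulations, either 4-connected~\cite{Tut62} or 5-connected~\cite{GWW01}. On other surfaces, 3-connected maps were counted asymptotically in~\cite{BGRW96}, and exact results were obtained later by putting the constraint on the universal cover. Bonichon and L\'ev\^eque~\cite{BL19} used balanced transversal structures to count essentially 4-connected toroidal triangulations. Their generating function is a rational expression in the series of ternary trees. Bijections followed for toroidal maps of given essential girth~\cite{FL20} and for essentially 3-connected toroidal maps~\cite{BFL21}, and Budd~\cite{Bud22} counted essentially irreducible maps with even faces in every genus. We know of no published enumeration of essentially 4-connected maps with arbitrary faces on any surface.

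In the 3-connected case, and for 4-connected triangulations, the forbidden separators are \emph{shortest} cycles of the map or of its angle map. The maximal regions that they enclose do not overlap, so they can be removed by a substitution. With arbitrary faces, a 3-separator is a cycle of length six in the angle map, whose girth is four. Such cycles cross each other. For instance, the vertices of degree three may form clusters of any size and of any topology.

We prove that $R_S(t,z)$ is nevertheless algebraic for every $S$ with $\chi(S)\le0$. We also prove that there is one algebraic series $\Theta(t,z)$ such that every $R_S$ is a rational function of $t$, $z$ and $\Theta$ (Theorem~\ref{th:main}). This is the analogue of the rationality found by Bender and Canfield~\cite{BC91} for unconstrained orientable maps. Our proof is not bijective, and it does not give a closed form for $\Theta$.

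In Section~\ref{sec:atoms} we study the minimal sets cut off by three vertices, with arguments in the style of Mader~\cite{Mad71}. In Section~\ref{sec:reduction} an inclusion--exclusion on these sets turns our problem into the enumeration of tilings with nine types of tiles and no connectivity constraint. The tiles have two kinds of sides because a separator is allowed to pass through an edge instead of a vertex, as in the tri-separations of Carmesin and Kurkofka~\cite{CK23} (see also Grohe~\cite{Gro16}). In Section~\ref{sec:equations} we find a finite system of equations for the tilings and prove that it is rigid. In Section~\ref{sec:algebraic} we deduce that the series of tilings are algebraic. Rigidity plays there the role of the usual elimination of a catalytic variable~\cite{BMJ06}. The enumeration theorem is proved in Section~\ref{sec:counting}.

\section{Atoms and bricks}
\label{sec:atoms}

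\subsection{Internal connectivity}

We handle two kinds of plane graphs at the same time. The first is the cover $G^\infty$ of a map on a surface with $\chi\le 0$. All its vertices are called \emph{inner}. The second is a \emph{patch}: a finite connected graph drawn in a closed disk of the plane, which meets the boundary of the disk in exactly three labeled vertices. These are its \emph{terminals}, and its other vertices are \emph{inner}.

For a set $A$ of vertices, $N(A)$ is the set of vertices outside $A$ that have a neighbor in $A$. A graph of either kind is \emph{internally $k$-connected} if it is simple and $|N(A)|\ge k$ for every finite non-empty set $A$ of inner vertices. Deleting finitely many vertices from $G^\infty$ leaves exactly one infinite component, since the plane has one end and the faces are bounded. Hence $G$ is essentially $k$-connected if and only if $G^\infty$ is internally $k$-connected.

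\begin{definition}[Atom, brick]
An \emph{atom} of an internally 3-connected graph is a finite non-empty set $A$ of inner vertices with $|N(A)|=3$, minimal by inclusion. It is \emph{small} if it has one vertex, and \emph{large} otherwise. A \emph{brick} is an internally 3-connected patch, with no edge between terminals, whose inner vertices form a large atom.
\end{definition}

An internally 3-connected graph is internally 4-connected if and only if it has no atom. The small atoms are the inner vertices of degree three. An example of a brick is the octahedron without the three edges of its outer face.

\subsection{Structure of atoms}

\begin{lemma}
\label{lem:atoms}
The following holds in an internally 3-connected graph.
\begin{enumerate}[(i)]
\item Every atom is connected, and distinct atoms are disjoint.
\item If $A$ is a large atom, then every vertex of $N(A)$ has at least two neighbors in $A$.
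\item No edge joins two distinct large atoms.
\item If a small atom $\{v\}$ is adjacent to a large atom $A$, then $v$ has exactly two neighbors in $A$ and is adjacent to no other large atom.
\item The edges meeting a large atom $A$ form a brick, drawn in a closed disk that meets the rest of the graph only in $N(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The neighbors of a component of an atom $A$ lie in $N(A)$, so this component is $A$. For two atoms $A,A'$, submodularity gives $|N(A\cap A')|+|N(A\cup A')|\le 6$. If they meet, both terms are equal to $3$, and $A=A'$ by minimality.

(ii) If $v\in N(A)$ has only one neighbor $v'$ in $A$, then the non-empty set $A\setminus\{v'\}$ has at most three neighbors, a contradiction.

(iii) Suppose that the large atoms $A\neq A'$ are adjacent. By (ii), a vertex of $A'\cap N(A)$ has two neighbors in $A$, so $|A\cap N(A')|\ge2$. Symmetrically $|A'\cap N(A)|\ge 2$. Then $|N(A\cup A')|\le2$, a contradiction.

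(iv) If the three neighbors of $v$ were in $A$, then $A\cup\{v\}$ would have two neighbors. The rest follows from (ii).

(v) Let $K$ be the subgraph formed by the edges meeting $A$, and let $F$ be its unbounded face. Add to $A$ all the vertices that are not in the closure of $F$. We get a finite set of inner vertices whose neighbors are vertices of $N(A)$ incident to $F$. So the three vertices of $N(A)$ are incident to $F$.

Suppose that a bounded face $F'$ of $K$ is incident to two of them. A closed curve going through these two vertices and through $F$ and $F'$ has edges of $K$ on both sides. This is impossible, since every edge of $K$ meets the connected set $A$. So whatever is drawn inside $F'$ is attached to at most one vertex, and internal 3-connectivity implies that $F'$ is empty. Finally, no vertex of $N(A)$ disconnects $K$, so each of them appears once along $F$. A curve following the contour of $F$ bounds the required disk.
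\end{proof}

\begin{lemma}
\label{lem:fan}
In a brick, any two terminals are joined by a path avoiding the third. Moreover, every vertex $v$ is joined to the terminals distinct from $v$ by paths that pairwise share only $v$.
\end{lemma}

\begin{proof}
The first statement holds because the atom is connected. The second follows from Menger's theorem. Indeed, two vertices cannot separate an inner vertex from the terminals. If one vertex $v'$ separates a terminal $v$ from the other two, then by Lemma~\ref{lem:atoms}(ii) there are inner vertices on the side of $v$, and their only other neighbors are $v$ and $v'$. This is impossible too.
\end{proof}

\section{Reduction to tilings}
\label{sec:reduction}

In this section $S$ is a surface with $\chi(S)\le0$.

\subsection{Tilings and fillings}

Consider a map with black and white vertices and two kinds of edges. A \emph{short} edge joins a black vertex to a white one and has length $1$. A \emph{long} edge has two white ends and has length $2$. A closed walk that starts at a white vertex is described by a word on two letters: $X$ stands for two successive short edges, and $\psi$ for a long edge. The \emph{points} of the map are its black vertices and the midpoints of its long edges. A cycle of length $2j$ has $j$ letters and $j$ points.

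\begin{definition}[Tiling]
Such a map is a \emph{tiling} if the contour of every face has one, two or three letters. The faces are called \emph{tiles}. The \emph{type} of a tile is its contour word, up to rotation and reversal.
\end{definition}

There are nine types:
\[
X,\ \psi,\qquad XX,\ X\psi,\ \psi\psi,\qquad XXX,\ XX\psi,\ X\psi\psi,\ \psi\psi\psi .
\]
The tiles with three letters are called \emph{hexagons}. The angle map of a map $G$ is a tiling whose tiles all have type $XX$, the black vertices being the vertices of $G$.

Let $c=(c_w)$ be nine variables, one for each type. The \emph{weight} of a tiling has a factor $t$ for each white vertex and a factor $c_w$ for each tile of type $w$. Whenever we sum over unrooted objects on $S$, the weight of each object is divided by the order of its automorphism group. Let $F_S(t,c)\in\Q[t][[c]]$ be the total weight of the tilings of $S$.

A \emph{filling} of type $w$ is a tiling of a closed disk whose boundary is a fixed labeled cycle with word $w$. The white vertices of the boundary have weight $1$. Let $\Phi_w(t,c)$ be the total weight of these fillings. A filling with only one tile is either the tile $w$ itself, or a tile with more letters that has some sides glued together. So the linear part of $c\mapsto\Phi(t,c)$ is triangular with unit diagonal. In particular this transformation is invertible as a formal power series.

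\subsection{Removing short cycles}

The \emph{cover} of a tiling of $S$ is its lift to the plane, and the cover of a filling is the filling itself. The \emph{girth} is the minimum length of a cycle of the cover. It is even. A tiling or filling is \emph{$d$-irreducible} if its girth is at least $d$ and no cycle of length $d$ of the cover has a vertex or an edge in its interior.

The \emph{perimeter} $|\partial Z|$ of a finite set $Z$ of tiles of the cover is the total length of the edges that have a tile of $Z$ on exactly one side. It satisfies
\begin{equation}
\label{eq:submod}
|\partial(Z\cap Z')|+|\partial(Z\cup Z')|\le|\partial Z|+|\partial Z'| .
\end{equation}
If $Z$ is non-empty and connected through edges, then some of these boundary edges form a cycle that encloses $Z$. We call it the \emph{outer cycle} of $Z$. In particular, the perimeter of any non-empty set is at least the girth.

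The next lemma is the classical substitution along shortest cycles~\cite{MS68,BG14}; see~\cite{FL20,Bud22} for its use on surfaces. We give the proof since our edges have two different lengths.

\begin{lemma}
\label{lem:subst}
Let $d\in\{2,4\}$. The total weight of the tilings of $S$ of girth at least $d$ is equal to the total weight of the $d$-irreducible tilings of $S$, where each tile with $d/2$ letters now receives the total weight of the fillings of its type that have girth at least $d$. The same holds for the fillings of a given type with more than $d/2$ letters.
\end{lemma}

\begin{proof}
Consider a tiling or filling of girth at least $d$. Call \emph{$d$-disk} the region enclosed by a cycle of length $d$ of the cover. There are finitely many $d$-disks up to deck transformations, so each lies in a maximal one. If two $d$-disks share a tile, then by~\eqref{eq:submod} their union has perimeter at most $d$, so it lies in a $d$-disk. Hence the maximal $d$-disks have disjoint interiors. A non-trivial deck transformation has no fixed point, so it preserves none of them. Their interiors therefore project to disjoint open disks. Emptying these disks gives a $d$-irreducible tiling or filling, the \emph{core}.

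Conversely, in a $d$-irreducible core, the contour of a tile with $d/2$ letters lifts to a cycle. Insert in each such tile a filling of girth at least $d$. Let $Z$ be the region enclosed by a cycle of length at most $d$ in the cover of the result. If $Z$ shares a tile with an inserted filling $Z'$, then $|\partial(Z\cap Z')|\ge d=|\partial Z'|$, so $|\partial(Z\cup Z')|\le|\partial Z|$. Adding all these fillings to $Z$, one after the other, we get a connected union of tiles of the core, of perimeter at most $|\partial Z|$. Its outer cycle is a cycle of the core. Hence $|\partial Z|=d$, and $Z$ lies in one inserted filling. So the girth is at least $d$, and the maximal $d$-disks are the inserted fillings.

The two constructions are inverse to each other and commute with isomorphisms, which gives the equality of weights.
\end{proof}

In the cover of a 4-irreducible tiling the contour of every tile is a cycle. Otherwise the outer cycle of this tile would have length at most $4$ and a non-empty interior.

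\subsection{From tilings to marked maps}

A \emph{decorated tiling} is a 4-irreducible tiling with no tile of type $\psi\psi$, in which each tile contains a \emph{gadget} of the following list.
\begin{itemize}
\item A tile of type $XX$ contains an edge between its two black vertices.
\item A tile of type $X\psi$ contains a half-edge going from its black vertex to its other point.
\item A hexagon may contain a brick, whose atom is marked, with one terminal for each letter. For a letter $X$, the terminal is the black vertex. For a letter $\psi$, the terminal is a new marked vertex. It must have degree two in the brick, and a half-edge links it to the midpoint of the long edge.
\item A hexagon of type $\psi\psi\psi$ may instead contain a \emph{tripod}, that is, a new marked vertex linked by half-edges to the three points.
\end{itemize}
Decorated fillings of a type $w$ with three letters are defined in the same way.

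The \emph{expansion} is the union of the gadgets, where two half-edges that meet at a midpoint form an edge. A midpoint on the boundary of a filling becomes a terminal of degree one, and its edge counts as a single half-edge. Each gadget is connected and reaches all the points of its tile. So the expansion is a map on $S$, or a patch. Its faces correspond to the white vertices and to the bounded faces of the bricks.

A \emph{marked map} is an essentially 3-connected map $G$ on $S$ given with a set of atoms of $G^\infty$ that is invariant under deck transformations. A \emph{marked patch} of type $w$ is an internally 3-connected patch given with a set of atoms, in which the terminals that correspond to letters $\psi$ have degree one. A vertex is \emph{marked} if it belongs to one of the chosen atoms.

\begin{lemma}
\label{lem:expansion}
Expansion is a bijection from decorated tilings of $S$ to marked maps on $S$, and it preserves automorphism groups. It is also a bijection from decorated fillings of type $w$ to marked patches of type $w$.
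\end{lemma}

\begin{proof}
We work in the cover. An \emph{escape path} is an infinite path in the case of $S$, and a path ending at one of the three boundary points in the case of a filling. Consider a decorated tiling or filling.

\begin{claim}
\label{cl:escape}
Every inner vertex $v$ of the expansion is the origin of three escape paths that pairwise share only $v$.
\end{claim}

\begin{proofclaim}
Let $H$ be the graph on the points in which two points are adjacent when they lie on a common tile. Suppose that a set $Z$ of at most two points meets all the escape paths of $H$ that start from the points of a hexagon. Then finitely many tiles can be reached from this hexagon through points outside $Z$, and their points on the boundary of the filling, if any, are in $Z$. Among these tiles, take those connected to the hexagon through edges. All the points of their outer cycle are in $Z$. This cycle has length at most $4$ and encloses a hexagon, which contradicts irreducibility. In the same way, starting from the tiles around an inner black vertex, we see that two other points cannot meet all the escape paths from this vertex.

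We apply Menger's theorem, together with K\"onig's lemma in the infinite case. If $v$ is marked, we get three disjoint escape paths of $H$ from the three points of its hexagon. If $v$ is black, we get three escape paths of $H$ sharing only $v$. After shortening, each path uses each tile at most once. Since a tile has at most three points, two paths can use the same tile only if $v$ is black, the tile is a hexagon at $v$, and the two paths go from $v$ to its two other points. By Lemma~\ref{lem:fan}, the paths can be routed disjointly through the gadgets, and a marked vertex $v$ can be linked to the three points of its own hexagon.
\end{proofclaim}

By Claim~\ref{cl:escape}, every finite non-empty set of inner vertices has at least three neighbors. Let us check that the expansion is simple. The edges of a brick are not in a loop or a multiple edge, since its terminals are distinct. A marked vertex of degree three has three distinct neighbors by the claim. The other edges, apart from those at terminals of degree one, lie in tiles of type $XX$, and they are not loops since contours are cycles. If two of them had the same ends, then their two tiles and the tiles between them would have an outer cycle of length at most $4$, a contradiction. So the expansion is internally 3-connected. Its marked sets are atoms by the definition of the gadgets.

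Conversely, consider a marked map or patch. By Lemma~\ref{lem:atoms}, its half-edges are partitioned into gadgets as follows. Each marked large atom gives a brick, to which we add the third half-edge of each marked terminal. Every other marked vertex gives a tripod. An edge whose two halves are still unused gives a gadget of type $XX$. Each remaining half-edge gives a gadget of type $X\psi$. This partition is forced, because two tiles of type $X\psi$ cannot share their long edge in a 4-irreducible tiling.

The partition determines the tiling. The black vertices are the unmarked vertices, except for the terminals of a patch that correspond to letters $\psi$. There is a white vertex in each face that is not inside a marked brick, and a short edge in each angle of such a face at a black vertex. There is a long edge across the free end of each half-edge of a gadget.

It remains to see that this tiling is 4-irreducible. A cycle of length at most $4$ has at most two points. The vertices of the graph that lie strictly inside it have at most two neighbors, so there is none. Hence the cycle encloses no hexagon. Each tile that it encloses has type $XX$ or $X\psi$ and has its points on the cycle. Since the graph is simple, there are two points and only one such tile, and the cycle is its contour. Both constructions commute with isomorphisms.
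\end{proof}

\subsection{Reduction theorem}

From now on $z=\zeta^2$, so that $\zeta$ counts half-edges. Let $\gamma=(\gamma_w)$ be the unique family of nine series in $\zeta\,\Q[t][[\zeta]]$ for which $\Phi_w(t,\gamma)$ takes the following values.
\begin{equation}
\label{eq:table}
\begin{array}{c|ccccccccc}
w & X&\psi& XX&X\psi&\psi\psi& XXX&XX\psi&X\psi\psi&\psi\psi\psi\\ \hline
\Phi_w(t,\gamma)& 0&0&\zeta^2&\zeta&0&3\zeta^4+t\zeta^6&2\zeta^3&\zeta^2&0
\end{array}
\end{equation}

\begin{theorem}
\label{th:reduction}
For every surface $S$ with $\chi(S)\le0$, we have
\[
R_S(t,\zeta^2)=2\zeta\,\frac{\partial}{\partial\zeta}\,F_S\bigl(t,\gamma(t,\zeta)\bigr).
\]
\end{theorem}

\begin{proof}
Give a gadget a factor $\zeta$ for each half-edge, a factor $t$ for each bounded face, and a factor $-1$ for each marked atom. Let $T_j(t,z)$ count, by bounded faces and edges, the bricks in which $j$ prescribed terminals have degree two. We give each hexagon the total weight of its possible gadgets:
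\begin{equation}
\label{eq:hexagons}
c_{XXX}=-T_0,\qquad c_{XX\psi}=\zeta T_1,\qquad c_{X\psi\psi}=-\zeta^2T_2,\qquad c_{\psi\psi\psi}=\zeta^3T_3-\zeta^3 .
\end{equation}
By triangularity, the five other weights can be chosen in $\zeta\,\Q[t][[\zeta]]$ so that the first five equalities of~\eqref{eq:table} hold.

Apply Lemma~\ref{lem:subst} with $d=2$. As $\Phi_X=\Phi_\psi=0$, we may keep only the objects of girth at least $4$ in $F_S$ and in the seven other series $\Phi_w$. Apply it again with $d=4$. It shows that $F_S$ is the total weight of the 4-irreducible tilings in which the types $XX$, $X\psi$ and $\psi\psi$ have weights $\zeta^2$, $\zeta$ and $0$. This is the total weight of the decorated tilings. Likewise, if $w$ has three letters, then $\Phi_w$ is the total weight of the decorated fillings of type $w$.

By Lemma~\ref{lem:expansion}, $F_S$ is therefore a sum over the essentially 3-connected maps $G$. The contribution of $G$ is $t^{f}z^{m}/|\Aut G|$, multiplied by the sum of $(-1)^{|\mathcal A|}$ over all the sets $\mathcal A$ of orbits of atoms of $G^\infty$. This last sum is $1$ if there is no atom, and $0$ otherwise. Hence
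\begin{equation}
\label{eq:unrooted}
F_S(t,c)=\sum_{G\text{ essentially 4-connected}}\frac{t^{f(G)}\zeta^{2m(G)}}{|\Aut G|}.
\end{equation}

In the same way, $\Phi_w$ counts the internally 3-connected patches of type $w$ with no atom. Such a patch has no inner vertex, since the set of all inner vertices has at most three neighbors. For $XXX$ we find three paths and a triangle. For $XX\psi$ we find two paths, for $X\psi\psi$ one path, and for $\psi\psi\psi$ nothing. So the last four equalities of~\eqref{eq:table} hold as well, and $c=\gamma$. Applying $2\zeta\,\partial/\partial\zeta$ to~\eqref{eq:unrooted} multiplies each term by $4m$, which roots the maps.
\end{proof}

The leading terms of $\gamma_{X\psi}$, $\gamma_\psi$, $\gamma_{\psi\psi}$, $\gamma_{\psi\psi\psi}$ and $\gamma_X$ are $\zeta$, $-\zeta$, $-\zeta^2$, $-\zeta^3$ and $-t\zeta^2$. Informally, the tiles $X\psi$ build arbitrary maps, and the negative weights cancel the vertices of degree at most three and the contractible loops.

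\section{Equations for tilings}
\label{sec:equations}

In this section and the next one, the ten weights $p=(t,c)$ are free, and tilings of all surfaces are considered, including the sphere and the projective plane.

\subsection{Deleting an edge}

Let $w_1,\dots,w_q$ be words of any length, with $q\ge1$. A \emph{tiling with boundaries $w_1,\dots,w_q$} has, besides its tiles, $q$ numbered faces of weight $1$. The $i$-th one is given with a white angle and a direction from which its contour reads $w_i$. The \emph{correlator} $\cor{w_1,\dots,w_q}_\chi\in\Q[t][[c]]$ is the total weight of these objects on surfaces of Euler characteristic $\chi$. It has two versions. If $\kappa=1$ we count all of them. If $\kappa=0$ we require that the surface is orientable and that the $q$ directions agree.

The empty word $1$ is the contour of an isolated white vertex. So $\cor{1}_2=t$, and the other correlators with an empty argument vanish. Correlators are symmetric in their arguments and invariant under rotation of each word. We extend them multilinearly to non-commutative polynomials. The \emph{complexity} of a correlator is $q-\chi$. Its minimum value $-1$ is reached only by
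\[
\tau(P)=\cor{P}_2 .
\]

We use the notation of matrix models, as in~\cite{GMS06}. For a word $P$ and a letter $\alpha$, set $\partial_\alpha P=\sum P'\otimes P''$ and $D_\alpha P=\sum P''P'$, where the sums run over the factorizations $P=P'\alpha P''$. Let $P^*$ be the reverse of $P$. Let $C=\sum c_MM/|M|$, summed over the words $M$ with one to three letters. Put $\hat\alpha=X$ if $\alpha=X$, and $\hat\alpha=1$ if $\alpha=\psi$. For any list of words $J$ we have
\begin{align}
\cor{P\alpha,J}_\chi={}&\mathbf 1_{\alpha=X}\cor{P,J}_\chi+\cor{P\hat\alpha\,D_\alpha C,J}_\chi+\sum_{w\in J}\cor{P\hat\alpha\,D_\alpha(w+\kappa w^*),J\setminus w}_\chi\notag\\
&+\sum_{P=P'\alpha P''}\ \sum_{\substack{J'\sqcup J''=J\\ \chi'+\chi''=\chi+2}}\cor{P',J'}_{\chi'}\cor{P''\hat\alpha,J''}_{\chi''}\label{eq:tutte}\\
&+\sum_{P=P'\alpha P''}\Bigl(\cor{P',P''\hat\alpha,J}_{\chi+2}+\kappa\cor{P'\hat\alpha P''^*,J}_{\chi+1}\Bigr).\notag
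\end{align}
This is Tutte's equation~\cite{Tut63,BC86}, obtained by deleting the last edge of the first boundary. The three terms of the first line correspond to an edge with a black end of degree one, an edge incident to a tile, and an edge incident to another boundary. In the other cases the edge appears in two letters of the first boundary. It is then a bridge (second line), or it is traversed in opposite directions without being a bridge, or it is traversed twice in the same direction.

For $\tau$, Equation~\eqref{eq:tutte} reads
\begin{equation}
\label{eq:planar}
\begin{aligned}
\tau(P\psi)&=(\tau\otimes\tau)(\partial_\psi P)+\tau(P\,D_\psi C),\\
\tau(PX)&=(\tau\otimes\tau)(\partial_X(PX))+(1-t)\tau(P)+\tau(PX\,D_XC).
\end{aligned}
\end{equation}
Any other functional $\delta(P)=\cor{P,J}_\chi$ satisfies the \emph{linearized} equations, in which $\tau$ is replaced by $\delta$ and $\tau\otimes\tau$ by $\delta\otimes\tau+\tau\otimes\delta$, up to \emph{lower terms}. By this we mean the other terms of~\eqref{eq:tutte}, which involve only correlators of smaller complexity.

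\subsection{Convergence}

\begin{lemma}
\label{lem:conv}
There is $\varepsilon>0$ with the following property. Suppose that the ten weights are complex numbers of modulus less than $\varepsilon$. Let $w_1,\dots,w_q$ be words in $\xi=X-1$ and $\psi$, with $L$ letters in total. Then $\cor{w_1,\dots,w_q}_\chi$ converges absolutely and has modulus at most $K|t|\,8^{-L}$, where $K$ depends only on $q$ and $\chi$.
\end{lemma}

\begin{proof}
Erasing a black vertex of degree one deletes a letter $X$ from a contour. So the correlator counts the tilings with no black vertex of degree one, where $\xi$ is read as $X$ and the tile weights are replaced by fixed linear combinations of the $c_w$. Let $\eta<1$ be a bound on $|t|$ and on these new weights. We can make $\eta$ as small as we wish by the choice of $\varepsilon$.

Suppose that the contours of such a tiling have $\ell_X$ letters $X$ and $\ell_\psi$ letters $\psi$, and let $\ell=\ell_X+\ell_\psi\ge L$. There are $\ell_X+\ell_\psi/2$ edges and at most $\ell_X/2$ black vertices. By Euler's formula, the number of white vertices plus the number of tiles is at least $\chi-q+\ell/2$. As there is a white vertex, the weight has modulus at most $|t|\,\eta^{\chi-q-1+\ell/2}$. A fixed surface carries $O(13^\ell)$ rooted maps with at most $\ell$ edges~\cite{BC86}. Taking into account the colors and the boundaries, there are $O(30^\ell)$ such tilings. It suffices to take $30\sqrt\eta\le1/8$.
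\end{proof}

Let $\mathcal D=\{u:|u-1|>1/8\}\cup\{\infty\}$. It is simply connected. For a finite $u\in\mathcal D$ we set $\rho=(u-X)^{-1}=\sum_{i\geq 0}\xi^i/(u-1)^{i+1}$. By Lemma~\ref{lem:conv}, such factors may be used in the arguments of the correlators, which are then analytic in $u$. Equation~\eqref{eq:tutte} remains valid, with $\partial_X\rho=\rho\otimes\rho$. In particular we may use $X^{-1}$.

\subsection{A closed system}

Let $V=X+\psi^2/2-C$, considered up to rotation of its monomials. Fix a small real $b_*>0$, and then a real $g_*>0$ that is small compared with $b_*$. Let $p_*$ be the choice of weights for which
\[
t=0,\qquad V=X+\tfrac12\psi^2+\tfrac13g_*\psi^3-b_*\psi\bigl((X+1)^2-4\bigr).
\]
It lies in the domain of Lemma~\ref{lem:conv}. We let $p$ vary in a small open neighborhood $\Omega$ of $p_*$ in $\CC^{10}$, to be reduced twice below.

Since the coefficient of $\psi^3$ in $V$ is non-zero, a change of letter $\ph=\psi+\lambda X$ removes the monomial $X\ph^2$. The terms of $V$ that contain $\ph$ then take the form
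\[
\tfrac13g\ph^3+\tfrac12a\ph^2-\ph B(X),\qquad\text{where } B(X)=bY^2+\text{constant}\ \text{ and }\ Y=X-x_0 .
\]
All the new coefficients are rational functions of $p$. At $p_*$ we have $\lambda=0$, $a=1$, $x_0=-1$, $g=g_*$ and $b=b_*$. So $g$ and $b$ do not vanish on $\Omega$.

From now on $\partial_X$ treats $\ph$ as an independent letter. Replace $P$ by $PX^{-1}$ in the second line of~\eqref{eq:planar}, and subtract $\lambda$ times the first line. The equations become
\begin{align}
(\tau\otimes\tau)(\partial_\ph P)&=\tau\bigl(P\,(g\ph^2+a\ph-B(X))\bigr),\label{eq:phi}\\
(\tau\otimes\tau)(\partial_XP)&=\tau\bigl(P\,(U(X)-b(Y\ph+\ph Y))\bigr),\label{eq:X}
\end{align}
where $U(X)$ is the sum of $(t-1)X^{-1}$ and a polynomial of degree at most two.

To close these equations we use a reflection, as is done for the $O(n)$ model~\cite{EZ92}. Put $y=u-x_0$ and $\ov u=2x_0-u$. For a function $f$ of $u$, write $\ov f(u)=f(\ov u)$. Define
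\begin{align*}
W_0&=\tau(\rho),& W_1&=\tau(\rho\ph),& W_2&=\tau(\rho\ph^2),\\
W_3&=\tau(\rho\ph Y\ph),& W_4&=\tau(\rho\ph Y\ph^2),& W_5&=\tau(\rho\ph^2Y\ph).
\end{align*}
These functions of $u$ are analytic on $\mathcal D$ and vanish at infinity. Let $\mathcal Q$ be the space of the rational functions $Q(u)/(u\ov u)$, with $Q$ a polynomial of degree at most four. We write $\equiv$ for equality modulo $\mathcal Q$, and $U$, $B$ for $U(u)$, $B(u)$.

\begin{lemma}
\label{lem:system}
We have
\begin{align}
W_0^2&\equiv UW_0-2byW_1,\label{eq:s1}\\
0&\equiv gW_2+aW_1-BW_0,\label{eq:s2}\\
W_0W_1&\equiv UW_1-byW_2-bW_3,\label{eq:s3}\\
\tau(Y)W_0&\equiv gW_j+aW_3-yBW_1\qquad(j=4,5),\label{eq:s4}\\
(W_0+\ov W_0)(W_1-\ov W_1)&\equiv UW_1-\ov U\,\ov W_1-2by(W_2+\ov W_2),\label{eq:s5}\\
(W_0+\ov W_0)(W_3-\ov W_3)-2yW_1\ov W_1&\equiv UW_3-\ov U\,\ov W_3-2by(W_4+\ov W_5).\label{eq:s6}
\end{align}
\end{lemma}

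\begin{proof}
Let $f(X)$ be one of $Y$, $B(X)$, $YB(X)$ and $U(X)$. Expanding $(f(u)-f(X))/(u-X)$ shows that $\tau(\rho f(X)M)\equiv f(u)\tau(\rho M)$ for every word $M$. With this rule, \eqref{eq:s1} and~\eqref{eq:s3} are~\eqref{eq:X} for $P=\rho$ and $P=\rho\ph$. Similarly, \eqref{eq:s2} and~\eqref{eq:s4} are~\eqref{eq:phi} for $P=\rho$, $P=\rho\ph Y$ and $P=Y\ph\rho$.

Now take $P=\rho M\ov\rho$, where $\rho=(y-Y)^{-1}$ and $\ov\rho=(-y-Y)^{-1}$. We have
\[
\ov\rho\rho=\frac{\ov\rho-\rho}{2y},\qquad YP+PY=-\rho M-M\ov\rho .
\]
So~\eqref{eq:X}, multiplied by $-2y$, gives
\begin{multline*}
(W_0+\ov W_0)\bigl(\tau(\rho M)-\tau(\ov\rho M)\bigr)-2y\sum\tau(\rho M')\tau(M''\ov\rho)\\
\equiv U\tau(\rho M)-\ov U\tau(\ov\rho M)-2by\bigl(\tau(\rho M\ph)+\tau(\ov\rho\ph M)\bigr),
\end{multline*}
where $\partial_XM=\sum M'\otimes M''$. The choices $M=\ph$ and $M=\ph Y\ph$ give~\eqref{eq:s5} and~\eqref{eq:s6}.
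\end{proof}

Add to these seven equations the images of the first five under $u\mapsto\ov u$. Regard $\tau(Y)$ and the omitted elements of $\mathcal Q$ as given. We obtain twelve polynomial equations over $\CC(u)$ for the twelve functions $W_j$ and $\ov W_j$. Let $\mathcal J$ be the Jacobian matrix of this system.

\begin{lemma}
\label{lem:jacobian}
If $\Omega$ is small enough, then for every $p\in\Omega$ the function $\det\mathcal J$ is not identically zero. Consequently, the functions $W_j$ are algebraic over $\CC(u)$.
\end{lemma}

\begin{proof}
By continuity in $p$, it suffices to prove the first statement at $p_*$. There $\tau=0$, so only the right-hand sides contribute to $\mathcal J$. Put
\[
h=\frac{U}{2by},\qquad \sigma=gh^2+ah-B .
\]
Let $(e_j,e'_j)_{0\le j\le5}$ be a vector of the kernel of $\mathcal J$, where $e'_j$ is the coordinate of $\ov W_j$. Equations~\eqref{eq:s1} to~\eqref{eq:s4} give
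\[
e_1=he_0,\quad e_2=\Bigl(h^2-\frac\sigma g\Bigr)e_0,\quad e_3=y\Bigl(h^2+\frac\sigma g\Bigr)e_0,\quad e_4=e_5=y\Bigl(h^3-\frac{h\sigma}g-\frac{a\sigma}{g^2}\Bigr)e_0 .
\]
The same formulas hold for the $e'_j$, with $-y$, $\ov h$ and $\ov\sigma$. Equations~\eqref{eq:s5} and~\eqref{eq:s6} then reduce to
\[
\sigma e_0+\ov\sigma e'_0=0,\qquad (2gh+a)\,\sigma e_0-(2g\ov h+a)\,\ov\sigma e'_0=0 .
\]
The determinant of this system is $-2\sigma\ov\sigma(gh+g\ov h+a)$. At $u=0$ the function $h$ has a pole and $\ov h$ has none. So no factor is identically zero, and the kernel is trivial. The second statement is the Jacobian criterion for algebraicity.
\end{proof}

\subsection{Rigidity}

The next lemma says that the solution of our system cannot be deformed without creating a singularity in $\mathcal D$.

\begin{lemma}
\label{lem:rigid}
If $\Omega$ is small enough, the following holds for every $p\in\Omega$. Let $e_0,e_1,e_2$ be analytic on $\mathcal D$ and zero at infinity, with $e_0=O(u^{-2})$. Suppose that they satisfy, modulo $\mathcal Q$, the linearizations of~\eqref{eq:s1}, \eqref{eq:s2} and~\eqref{eq:s5} at $(W_0,W_1,W_2)$. Then $e_0=e_1=e_2=0$.
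\end{lemma}

\begin{proof}
Let $\Delta$ be the disk $|u-1|\le1/4$. We use the $L^2$ norm on its boundary, and we set $\|e\|=\|e_0\|+\|e_1\|+\|e_2\|$. Let $[f]_-$ be the part of a Laurent series in $u-1$ that has negative exponents. This projection has norm $1$, and it fixes each $e_j$. If $f$ is analytic on $\Delta$, then $[f]_-=0$ and $[f[f_1]_-]_-=[ff_1]_-$ for every $f_1$.

Since $x_0$ is close to $-1$, the functions $1/y$, $U$, $\ov U$ and $\ov e_j$, and the elements of $\mathcal Q$, are analytic on $\Delta$. Cauchy's formula gives $\|\ov e_j\|=O(\|e_j\|)$. By Lemma~\ref{lem:conv}, the functions $W_j$ and $\ov W_j$ are $O(|t|)$ on the boundary of $\Delta$. Divide the linearizations of~\eqref{eq:s1} and~\eqref{eq:s5} by $2by$, and apply the projection to the three equations. We get
\[
e_1\approx[he_0]_-,\qquad ge_2+ae_1\approx[Be_0]_-,\qquad e_2\approx[he_1]_- .
\]
Here $h$, $g$, $a$ and $B$ are taken at $p_*$, and $\approx$ allows an error of norm at most $\eta(p)\|e\|$, where $\eta(p)$ tends to $0$ as $p$ tends to $p_*$. It follows that $[\sigma e_0]_-\approx0$.

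At $p_*$ we have $h=(u-1)/(2bu(u+1))$ and $B=b(u-1)(u+3)$. So $\sigma=(u-1)\sigma_1$, with
\[
\sigma_1=\frac{1+gh}{2bu(u+1)}-b(u+3).
\]
By the choice of $b_*$ and $g_*$, the function $\sigma_1$ has no zero in $\Delta$. Since $(u-1)e_0$ vanishes at infinity,
\[
(u-1)e_0=\bigl[\sigma_1^{-1}[\sigma e_0]_-\bigr]_-\approx0 .
\]
Hence $e_0\approx0$, and then $e_1\approx0$ and $e_2\approx0$. For $p$ close enough to $p_*$, this gives $\|e\|\le\|e\|/2$.
\end{proof}

\section{Algebraicity of the series of tilings}
\label{sec:algebraic}

Until Section~\ref{sec:algth}, the point $p\in\Omega$ is fixed. The correlators of words are then complex numbers. We show that they all lie in one finite extension of the field $\Q(p)\subset\CC$ generated by the ten coordinates of $p$.

\subsection{The planar case}

\begin{lemma}
\label{lem:planar}
The coefficients of the expansions of $W_0$ and $W_1$ at infinity are algebraic over $\Q(p)$.
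\end{lemma}

\begin{proof}
If one of them is transcendental, then some derivation $\mathfrak d$ of the field $\CC$ vanishes on $\Q(p)$ but not on this coefficient. For $j\in\{0,1,2\}$, let $e_j$ be the series in $1/u$ obtained by applying $\mathfrak d$ to the coefficients of $W_j$. Since $\mathfrak d$ vanishes on $\Q(p)$, it preserves $\mathcal Q$ and commutes with $u\mapsto\ov u$. So the $e_j$ satisfy the linearized equations of Lemma~\ref{lem:rigid}. Moreover $e_0=O(u^{-2})$, because $W_0=t/u+O(u^{-2})$.

By Lemma~\ref{lem:jacobian}, $W_j$ has a minimal polynomial $A(Z,u)\in\CC[Z,u]$. Let $A^{\mathfrak d}$ be obtained by applying $\mathfrak d$ to its coefficients. Then
\begin{equation}
\label{eq:quotient}
e_j=-\frac{A^{\mathfrak d}(W_j,u)}{\frac{\partial A}{\partial Z}(W_j,u)},
\end{equation}
so $e_j$ converges near infinity and extends meromorphically to $\mathcal D$. Let $s$ be a finite point of $\mathcal D$. The rule
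\[
\sum_i f_i(u-s)^i\longmapsto\sum_i\bigl(\mathfrak df_i-(i+1)f_{i+1}\,\mathfrak ds\bigr)(u-s)^i
\]
defines a derivation of $\CC[[u-s]]$ that extends $\mathfrak d$ and vanishes on $u$. Applying it to $A(W_j,u)=0$ shows that the right-hand side of~\eqref{eq:quotient} is a power series in $u-s$. So $e_j$ has no pole in $\mathcal D$. By Lemma~\ref{lem:rigid} the $e_j$ are zero, a contradiction.
\end{proof}

A polynomial relation between $u$ and $W_j$ is a linear system whose coefficients are polynomials in those of $W_j$. So, by Lemmas~\ref{lem:jacobian} and~\ref{lem:planar}, $W_0$ and $W_1$ are algebraic over $\Q(p)(u)$. We use the classical fact that the Puiseux expansions of such a function, at a point algebraic over $\Q(p)$, have their coefficients in a finite extension of $\Q(p)$. Let $\F\subset\CC$ be a finite extension of $\Q(p)$ that contains the coefficients of the expansions of $W_0$ and $W_1$ at $\infty$, $0$ and $2x_0$.

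\subsection{Reduction of words}

Let $u_1,u_2,\dots$ be independent variables close to infinity. Let $\E_r$ be the field of functions generated over $\F$ by
\[
u_i,\quad W_0(u_i),\quad W_1(u_i),\quad W_0(\ov u_i),\quad W_1(\ov u_i)\qquad(1\le i\le r).
\]
Thus $\E_0=\F$. Each $\E_r$ is closed under differentiation, since $W_0$ and $W_1$ are algebraic. Let $\Pi_r=\{0,2x_0,u_1,\ov u_1,\dots,u_r,\ov u_r\}$. An \emph{expression of rank $r$} is a linear combination, with coefficients in $\F(u_1,\dots,u_r)$, of products of $X$, $\ph$ and $(s-X)^{-1}$ for $s\in\Pi_r$. The operations of~\eqref{eq:tutte} preserve these expressions. A correlator is \emph{tame} if, for every $r$, its values on expressions of rank $r$ are in $\E_r$.

For $\delta(P)=\cor{P,J}_\chi$, define $W_j^\delta$ like $W_j$, with $\delta$ in the place of $\tau$.

\begin{lemma}
\label{lem:words}
Let $\delta(P)=\cor{P,J}_\chi$, where the entries of $J$ have rank $r$. Suppose that the correlators of smaller complexity are tame, and that $W_0^\delta(u_{r+1})$ and $W_1^\delta(u_{r+1})$ are in $\E_{r+1}$. Then $\delta(P)\in\E_r$ for every $P$ of rank $r$. In particular, $\tau$ is tame.
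\end{lemma}

\begin{proof}
As functions of $u_{r+1}$, the generators of $\E_{r+1}$ have expansions with coefficients in $\E_r$ at every point of $\Pi_r\cup\{\infty\}$. So the same holds for $W_0^\delta$ and $W_1^\delta$. By partial fractions, this proves the lemma when $P$ is a product with at most one letter $\ph$.

We continue by induction on the number of letters $\ph$. Up to rotation, a product with at least two of them has the form $P_1\ph f(X)\ph$, where $f$ is rational with poles in $\Pi_r$. There is a finite decomposition
\[
\frac{f(s_1)-f(2x_0-s_2)}{s_1+s_2-2x_0}=\sum_i f_i(s_1)\,\tilde f_i(s_2),
\]
where $f_i$ and $\tilde f_i$ are rational with poles in $\Pi_r$. It gives
\[
f(X)\,\ph=\ph\,f(2x_0-X)+\sum_i f_i(X)\,(Y\ph+\ph Y)\,\tilde f_i(X).
\]
So we are left with products that contain a factor $\ph^2$ or a factor $Y\ph+\ph Y$. Since $g$ and $b$ are non-zero, \eqref{eq:phi} and~\eqref{eq:X} express their values under $\tau$ through products with fewer letters $\ph$. If $\delta\neq\tau$, we use the linearized equations instead. Their lower terms and the values of $\tau$ are in $\E_r$ by assumption.
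\end{proof}

\subsection{Arbitrary surfaces}

Let $\delta\ne\tau$. The proof of Lemma~\ref{lem:system} applies to the linearized equations, and gives
\begin{equation}
\label{eq:linear}
\mathcal J\cdot\bigl(W_j^\delta,\ov{W_j^\delta}\bigr)_{0\le j\le5}=\Lambda+\sum_i\beta_i\,\Lambda_i .
\end{equation}
The vector $\Lambda$ collects the lower terms. The finite sum collects the omitted elements of $\mathcal Q$, and the terms $\delta(Y)W_0$ and $\delta(Y)\ov W_0$ that come from~\eqref{eq:s4}. The vectors $\Lambda_i$ do not depend on $\delta$, and each $\beta_i$ is the value of $\delta$ on an expression of rank $0$. Identify $u$ with $u_1$. Since $\tau$ is tame, the entries of $\mathcal J$ and of the $\Lambda_i$ are in $\E_1$.

Let $\Sigma$ be the finite set of points of $\CC$ where some branch of some entry of some $\mathcal J^{-1}\Lambda_i$ has a pole or a branch point. We now enlarge $\F$ by a finite extension, so that it contains $\Sigma$ and the Puiseux coefficients of all the branches of $W_0$, $W_1$, $\ov W_0$ and $\ov W_1$ at the points of $\Sigma$. The field $\F$ depends only on planar data, and it will not change any more.

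\begin{lemma}
\label{lem:tame}
For $\kappa=0$ and for $\kappa=1$, all the correlators are tame.
\end{lemma}

\begin{proof}
We use induction on the complexity, starting from $\tau$. Let $\delta(P)=\cor{P,J}_\chi$ be different from $\tau$. We use a second induction on the number of entries of $J$ that are not of rank $0$. By Lemma~\ref{lem:words}, it suffices to control $W_0^\delta$ and $W_1^\delta$.

\medskip\noindent\emph{All the entries of $J$ have rank $0$.}
The entries of $\Lambda$ are in $\E_1$, and the $\beta_i$ are complex numbers. By~\eqref{eq:linear} and Lemma~\ref{lem:jacobian},
\[
W_j^\delta=A_j+\sum_i\beta_iA_{ij},
\]
where $A_j$ and $A_{ij}$ are in $\E_1$, and $A_{ij}$ is an entry of $\mathcal J^{-1}\Lambda_i$. Choose an $\F$-linear projection $\pi$ from $\CC$ onto $\F$. For $j\in\{0,1,2\}$, put
\[
e_j=\sum_i\bigl(\beta_i-\pi(\beta_i)\bigr)A_{ij}.
\]
The expansion of $e_j$ at infinity is obtained by applying $\mathrm{id}-\pi$ to the coefficients of $W_j^\delta$. This operation preserves $\mathcal Q$, commutes with $u\mapsto\ov u$ and with multiplication by elements of $\E_1$, and annihilates $\Lambda$. So the $e_j$ satisfy the linearized equations of Lemma~\ref{lem:rigid}. They vanish at infinity, and $e_0=O(u^{-2})$ because $\delta(1)=0$.

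Continue $e_j$ analytically along a path of $\mathcal D$. A singularity can only appear at a point $s\in\Sigma$. There the continuations of $A_j$ and of the $A_{ij}$ are Puiseux series with coefficients in $\F$. So the expansion of $e_j$ at $s$ is again obtained by applying $\mathrm{id}-\pi$ to that of $W_j^\delta$, which is a power series in $u-s$. Hence $e_j$ is regular at $s$. As $\mathcal D$ is simply connected, $e_j$ is analytic on $\mathcal D$. By Lemma~\ref{lem:rigid} it is zero, and therefore
\[
W_j^\delta=A_j+\sum_i\pi(\beta_i)A_{ij}\in\E_1\qquad(j=0,1,2).
\]

\medskip\noindent\emph{Some entry of $J$ is not of rank $0$.}
Let $r$ be such that all the entries of $J$ have rank $r$, and identify $u$ with $u_{r+1}$. The entries of $\Lambda$ are in $\E_{r+1}$. Each $\beta_i$ has the form $\cor{M,J}_\chi$ with $M$ of rank $0$. Exchange $M$ with an entry of $J$ that is not of rank $0$. The second induction then shows that $\beta_i\in\E_r$. Solving~\eqref{eq:linear}, we get $W_j^\delta\in\E_{r+1}$.
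\end{proof}

\subsection{Algebraicity theorem}
\label{sec:algth}

We come back to formal power series.

\begin{theorem}
\label{th:tilings}
There is an integer $d_0$ such that every polynomial with rational coefficients in the correlators of words, for all $q$, $\chi$ and $\kappa$, is algebraic of degree at most $d_0$ over $\Q(t,c)$.
\end{theorem}

\begin{proof}
For each $p\in\Omega$, Lemma~\ref{lem:tame} with $r=0$ shows that the values at $p$ of all these series lie in one finite extension of $\Q(p)$. Since $\Omega$ is not a countable union of null sets, there are an integer $d_0$ and a non-null set $\Omega_0\subseteq\Omega$ on which this extension has degree at most $d_0$.

Let $F$ be one of the series. For each $p\in\Omega_0$, we have $A(F(p),p)=0$ for some non-zero polynomial $A$ with rational coefficients and of degree at most $d_0$ in its first variable. There are countably many such polynomials. So for one of them, the analytic function $A(F(p),p)$ vanishes on a non-null set. It is then zero on the whole polydisk of Lemma~\ref{lem:conv}, hence zero as a power series.
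\end{proof}

\section{Counting essentially 4-connected maps}
\label{sec:counting}

\subsection{Specializing the weights}

\begin{lemma}
\label{lem:special}
Let $\mathbb K$ be a field. Let $F\in\mathbb K[[c]]$ be algebraic of degree at most $d_0$ over $\mathbb K(c)$, and let $\theta=(\theta_w)$ be a family of series in $\zeta\,\mathbb K[[\zeta]]$. Then $F(\theta)$ is algebraic of degree at most $d_0$ over $\mathbb K(\theta)$.
\end{lemma}

\begin{proof}
Let $A(F(c),c)=0$ be a non-trivial relation of degree at most $d_0$ in $F$. With nine new variables $s$, write $A(Z,\theta+s)=\sum_\nu A_\nu(Z)s^\nu$. Choose $\nu$ of minimum total degree such that $A_\nu\ne0$. The coefficient of $s^\nu$ in $A(F(\theta+s),\theta+s)$ is $A_\nu(F(\theta))$, which is therefore zero.
\end{proof}

\begin{lemma}
\label{lem:gamma}
The nine series $\gamma_w$ are algebraic over $\Q(t,\zeta)$.
\end{lemma}

\begin{proof}
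Let $w$ be a word with $j\le3$ letters. In a planar tiling with boundary $w$, the boundary is made of bridges and of cycles, and each cycle encloses a filling. If the boundary is not a single cycle, then all its cycles have fewer than $j$ letters. So $\tau(w)-t^j\Phi_w$ is a polynomial in $t$ and in the $\Phi_{w'}$ with $w'$ shorter than $w$. By Theorem~\ref{th:tilings} and induction on $j$, the nine series $\Phi_w$ are algebraic over $\Q(t,c)$.

They are algebraically independent over $\Q(t)$, since $c\mapsto\Phi$ is invertible. Comparing transcendence degrees, we see that each $c_w$, viewed as a power series in the $\Phi_{w'}$, is algebraic over $\Q(t,\Phi)$. We conclude by Lemma~\ref{lem:special}, substituting the polynomials of~\eqref{eq:table} for the $\Phi_{w'}$.
\end{proof}

\subsection{Enumeration theorem}

\begin{theorem}
\label{th:main}
For every surface $S$ with $\chi(S)\le0$, orientable or not, the generating function $R_S(t,z)$ of rooted essentially 4-connected maps on $S$, counted by faces and edges, is algebraic over $\Q(t,z)$. Moreover, there is an algebraic power series $\Theta(t,z)$, independent of $S$, such that
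\[
R_S(t,z)\in\Q\bigl(t,z,\Theta(t,z)\bigr)\qquad\text{for all these surfaces.}
\]
\end{theorem}

\begin{proof}
Let $\cor{w}_S$ be the total weight of the tilings of $S$ with one boundary $w$. If $S$ is orientable, it is the correlator $\cor{w}_{\chi(S)}$ for $\kappa=0$. Otherwise it is the difference between the versions $\kappa=1$ and $\kappa=0$ of this correlator. Let $s_w$ be the number of ways to read the word $w$ around a tile of type $w$. Marking a tile gives $\partial F_S/\partial c_w=\cor{w}_S/s_w$. So Theorem~\ref{th:reduction} becomes
\begin{equation}
\label{eq:final}
R_S(t,\zeta^2)=2\zeta\sum_w\frac1{s_w}\,\frac{\partial\gamma_w}{\partial\zeta}\;\cor{w}_S\Big|_{c=\gamma},
\end{equation}
where the sum runs over the nine types.

By Lemma~\ref{lem:gamma}, the field $\mathbb L=\Q(t,\zeta,\gamma)$ is a finite extension of $\Q(t,z)$. It contains the derivatives of the $\gamma_w$. By Theorem~\ref{th:tilings} and Lemma~\ref{lem:special}, every $\Q$-linear combination of the series $\cor{w}_S|_{c=\gamma}$, for all $w$ and $S$, has degree at most $d_0$ over $\mathbb L$. By the primitive element theorem, these series together generate an extension of $\mathbb L$ of degree at most $d_0$. It contains all the $R_S$ by~\eqref{eq:final}. So the $R_S$ generate a finite extension of $\Q(t,z)$, and a suitable linear combination $\Theta$ of finitely many of them is a primitive element.
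\end{proof}

\begin{corollary}
For every surface $S$ with $\chi(S)\le0$, the rooted essentially 4-connected maps on $S$ have an algebraic generating function when they are counted by edges only, and also when they are counted by vertices only. Each of the two counting sequences satisfies a linear recurrence with polynomial coefficients, and its exponential growth rate is an algebraic number.
\end{corollary}

\begin{proof}
To count by edges, set $t=1$. To count by vertices, note that $x^{\chi(S)}R_S(1/x,xz)$ counts by vertices and edges. Since $m\le3(n-\chi(S))$, the coefficient of each power of $x$ is a polynomial in $z$, and we can set $z=1$. These specializations preserve algebraicity, as one sees by dividing an algebraic equation by the largest possible power of $t-1$ or of $z-1$. The last statements hold for any algebraic series with rational coefficients, see~\cite[Chapter~6]{Sta99}.
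\end{proof}

The same argument applies to the whole family of weights that interpolates between 3-connected and 4-connected maps.

\begin{corollary}
For every surface $S$ with $\chi(S)\le0$, the generating function of rooted essentially 3-connected maps on $S$, counted by faces, edges, vertices of degree three and orbits of large atoms, is algebraic in its four variables.
\end{corollary}

\begin{proof}
Let $x_1$ and $x_2$ be the two new variables. In the proof of Theorem~\ref{th:reduction}, give the factor $x_1-1$ to a marked small atom and the factor $x_2-1$ to a marked large atom. The sum over the markings now gives the factors $x_1$ and $x_2$ to the orbits of atoms. The new weights of the hexagons are polynomials in $x_1$, $x_2$, $\zeta$ and the $T_j$. The $T_j$ are algebraic by~\eqref{eq:hexagons} and Lemma~\ref{lem:gamma}. The five other weights are defined by the first five equalities of~\eqref{eq:table}. They are algebraic by the proof of Lemma~\ref{lem:gamma}, where $\Phi_w$ is replaced by $c_w$ for the four hexagons. We conclude with~\eqref{eq:final}, working over the field $\Q(t,x_1,x_2)$.
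\end{proof}

\section{Conclusion}

We have shown that the algebraicity found in~\cite{BL19} for essentially 4-connected toroidal triangulations depends neither on the torus nor on the triangular faces. Crossing 3-separators are handled by marking only the minimal ones, at the cost of negative weights and of a second kind of edge. The resulting tilings can be counted because a tile has at most three letters. This allows one change of letter to bring their equations to the form~\eqref{eq:phi} and~\eqref{eq:X}.

Several questions remain open. Equations~\eqref{eq:table}, \eqref{eq:tutte} and~\eqref{eq:final} determine every coefficient of every $R_S$, but we have not computed a minimal polynomial for $\Theta$. We expect the number of rooted essentially 4-connected maps with $m$ edges to be equivalent to a constant times $m^{-5\chi/4}\mu^m$, with the same $\mu$ on all surfaces, as for other families of maps~\cite{BC86,BGRW96}. We have not proved this. It would also be interesting to find a canonical orientation of these maps that extends balanced transversal structures and explains Theorem~\ref{th:main} bijectively. Finally, essentially 5-connected maps would require tiles with at least four letters, and we do not know whether their generating functions are algebraic.

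\end{document}
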